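\documentclass[11pt,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rdz}{\mathbb R^d_0}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\tP}{\tilde P}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\fn}{\mathfrak n}

\title{Type II blow-up for the supercritical fractional heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the equation $\partial_tu=\Delta^{\alpha/2}u+u^p$, $0<\alpha<2$, has type II blow-up for every $p$ in the open Joseph--Lundgren range. We obtain an infinite sequence of exact blow-up rates, and solutions which blow up and become bounded again at finitely many prescribed times. The solutions are modelled on time derivatives of the self-similar solution for the Hardy operator.
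\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results and structure of the paper}
Let $d\in\mathbb N$, $0<\alpha<\min\{2,d\}$ and $p>1$. We study nonnegative solutions of
\begin{equation}\label{eq}
\partial_tu=\Delta^{\alpha/2}u+u^p,\qquad x\in\Rd .
\end{equation}
Solutions are understood in the mild sense: if $P_t$ is the semigroup of $\Delta^{\alpha/2}:=-(-\Delta)^{\alpha/2}$, then
\begin{equation}\label{mild}
u(t)=P_tu(0)+\int_0^tP_{t-\tau}\,u(\tau)^p\ud\tau .
\end{equation}
A bounded continuous initial datum generates a unique solution which is bounded on compact subintervals of a maximal interval $[0,T)$. If $T<\infty$, then the solution \emph{blows up}. The blow-up is of \emph{type I} if $(T-t)^{1/(p-1)}\|u(t)\|_\infty$ stays bounded, as it does for the equation $u'=u^p$. Otherwise it is of \emph{type II}.

For $0<\beta<d-\alpha$ we have $\Delta^{\alpha/2}|x|^{-\beta}=-\kappa_\beta|x|^{-\beta-\alpha}$, where
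\begin{equation}\label{kappa}
\kappa_\beta:=\frac{2^\alpha\,\Gamma((\beta+\alpha)/2)\,\Gamma((d-\beta)/2)}{\Gamma(\beta/2)\,\Gamma((d-\beta-\alpha)/2)} .
\end{equation}
On $(0,(d-\alpha)/2]$ this function increases strictly to the Hardy constant $\kappa^*$, see Bogdan, Dyda and Kim \cite{BDK}. Throughout the paper we assume the \emph{Joseph--Lundgren condition}
\begin{equation}\label{JL}
m:=\frac{\alpha}{p-1}<\frac{d-\alpha}2\qquad\text{and}\qquad \kappa:=p\,\kappa_m<\kappa^* .
\end{equation}
For $\alpha=2$ this would read $d\ge11$, $p>p_{JL}$. For $\alpha<2$ the same threshold governs stable solutions of the Lane--Emden equation, see D\'avila, Dupaigne and Wei \cite{DDW}. The condition holds for large $p$ in all sufficiently high dimensions, for instance for $\alpha=1$ and $d=9$.

The function $U(x):=\kappa_m^{1/(p-1)}|x|^{-m}$ is a singular steady state of \eqref{eq}. The linearization at $U$ is the Hardy operator
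\[
\cH:=\Delta^{\alpha/2}+q,\qquad q(x):=pU(x)^{p-1}=\kappa|x|^{-\alpha}.
\]
We define $\delta$ and $\omega$ by
\[
m<\delta<\frac{d-\alpha}{2},\qquad \kappa_\delta=\kappa,\qquad \omega:=\delta-m .
\]
Here is our first main result.

\begin{theorem}\label{t1}
Assume \eqref{JL}. For every integer $\ell>\omega/\alpha$ there is a positive, radial, bounded and continuous initial datum for which the solution of \eqref{eq} blows up at a finite time $T$, only at the origin, and
\[
\lim_{t\uparrow T}\,(T-t)^{m\ell/\omega}\,\|u(t)\|_\infty\in(0,\infty).
\]
Since $m\ell/\omega>1/(p-1)$, the blow-up is of type II.
\end{theorem}

The second result gives the shape of the singularity and lets the solution pass through it repeatedly. In Lemma~\ref{lPhi} we construct a bounded positive radial steady state $\Phi$ with $U(x)-\Phi(x)\sim|x|^{-\delta}$ at infinity.

\begin{theorem}\label{t2}
Assume \eqref{JL}. Let $0<T_1<\dots<T_n\le T$. Let $\ell_1,\dots,\ell_n>\omega/\alpha$ be integers, with $\ell_i$ even whenever $T_i<T$. Put $L:=\ell_1+\dots+\ell_n$ and
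\begin{equation}\label{a}
a(t):=(1+t)^{-L-(d-2\delta)/\alpha}\prod_{i=1}^n(1-t/T_i)^{\ell_i},\qquad \lambda(t):=\eps\, a(t)^{1/\omega}.
\end{equation}
There are $c,C>0$ such that for all small $\eps>0$ equation \eqref{eq} has a radial solution $u$ on $[0,T]$ with the following properties. It is continuous except at the points $(T_i,0)$, it satisfies $0<u\le 2U$, and
\begin{equation}\label{profile}
\sup_{y\in\Rd}\big|\lambda(t)^m u(t,\lambda(t)y)-\Phi(y)\big|\le C\lambda(t)^{c},\qquad t\in[0,T]\setminus\{T_1,\dots,T_n\}.
\end{equation}
Moreover, $u(T_i,x)/U(x)\to1$ as $x\to0$, for every $i$.
\end{theorem}

Thus $u(t)$ is bounded for $t\notin\{T_1,\dots,T_n\}$, and near $T_i$ its supremum is asymptotic to a multiple of $|t-T_i|^{-m\ell_i/\omega}$.

Section~\ref{sPre} collects facts on the semigroup of $\cH$, and Section~\ref{sPhi} constructs $\Phi$. In Section~\ref{sOrigin} we describe radial solutions of the Hardy equation at the origin. Section~\ref{sLin} treats the linear evolution near the times $T_i$. Both theorems are proved in Section~\ref{sNon}.

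\subsection{Motivation and methods}
For $\alpha=2$, blow-up is of type I for Sobolev-subcritical $p$ by Giga and Kohn \cite{GK}. By Matano and Merle \cite{MM} the same is true, under mild assumptions, for radial solutions with supercritical $p<p_{JL}$. Herrero and Vel\'azquez \cite{HV} discovered type II blow-up for $p>p_{JL}$, see also Mizoguchi \cite{Miz1}. The exponents in Theorem~\ref{t1} are the exact counterparts of theirs. Later Mizoguchi \cite{Miz2} constructed solutions that blow up several times, Collot \cite{Col} gave a nonradial construction, and Seki \cite{Seki} treated $p=p_{JL}$. Harada \cite{Har} studied the heat equation with a nonlinear boundary condition.

For $\alpha<2$, Chen, Wei and Zhou \cite{CWZ} constructed type II blow-up at the energy-critical exponent $p=(d+\alpha)/(d-\alpha)$, for $2\alpha<d<3\alpha$. In the supercritical range, Biler and Pilarczyk \cite{BP} studied solutions lying below $U$. We are not aware of an earlier example of type II blow-up for \eqref{eq} with supercritical $p$.

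Our starting point is the work of Bogdan, Jakubowski, Kim and Pilarczyk \cite{BJKP}. Using the heat kernel estimates of Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP}, they constructed a self-similar solution $\Psi_t$ of the equation $\partial_tv=\cH v$ and proved that it describes large times. We show that $\Psi_t$ also generates the finite-time singularities of \eqref{eq} described above.

The matching principle is that of \cite{HV}. Suppose that $U-u$ is close to a solution of the linear equation which behaves like $\lambda(t)^\omega|x|^{-\delta}$ at the origin. Then $u$ should look like $\Phi$ at the scale $\lambda(t)$. The classical proofs take for the linear solution a polynomial in $t$ which grows like $|x|^{\ell\alpha-\delta}$. For $\alpha<2$ and large $\ell$ such functions are not in the domain of $\Delta^{\alpha/2}$. Cutting them off produces an error at the origin which does not vanish at the blow-up time.

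We proceed differently in three respects. First, our linear solution is a combination of time derivatives of $\Psi_{1+t}$. It decays in space, and its coefficient at $|x|^{-\delta}$ is exactly the function $a$ of \eqref{a}. Second, we replace spectral decompositions by Taylor expansions in time at the points $T_i$. Third, at the scale $\lambda$ we compare $u$ with dilations of $\Phi$, as in Gui, Ni and Wang \cite{GNW}. Here nonlocality helps: jumps out of the inner region produce a term of definite sign, which absorbs the time derivative of the barriers.

\subsection{General conventions}
We write $\Rdz:=\Rd\setminus\{0\}$, $B_r:=\{|x|<r\}$,
\[
h_\beta(x):=|x|^{-\beta},\qquad h:=h_\delta,\qquad H:=\max\{1,h\}.
\]
All functions are Borel. The data $T$, $T_i$, $\ell_i$ of Theorem~\ref{t2} are fixed. Constants $c,C\in(0,\infty)$ may depend on these data, on $d,\alpha,p$, and on the exponents and orders of derivatives involved, but never on $\eps$. We write $f\approx g$ if $cg\le f\le Cg$.

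We now fix some auxiliary exponents. Choose $\sigma>0$ and $b'$ so that
\[
\sigma<\min_i\frac{\omega}{\ell_i},\qquad b:=\delta+\sigma<b'<\frac{d-\alpha}2 .
\]
Then $\sigma<\omega$ and $\kappa<\kappa_b<\kappa_{b'}$. Let $\eta_i:=\ell_i\sigma/\omega\in(0,1)$. Since $\ell_i\alpha>\omega$, we can choose $\gamma$ with
\begin{equation}\label{gamma}
0<\gamma<m,\qquad \gamma\le\alpha\eta_i-\sigma\quad\text{for all }i.
\end{equation}
It follows that $\gamma+\sigma<\alpha$ and $\gamma<\alpha-\omega/\ell_i$. When $i$ is fixed, we abbreviate
\begin{equation}\label{abbr}
\ell:=\ell_i,\qquad \eta:=\eta_i,\qquad s:=t-T_i,\qquad \beta_k:=m+k\omega/\ell,\quad k=0,\dots,\ell .
\end{equation}
Note that $\beta_0=m$ and $\beta_\ell=\delta$.

\section{Preliminaries}\label{sPre}

\subsection{Fractional Laplacian}
Let $\nu(y)=c_{d,\alpha}|y|^{-d-\alpha}$ be the L\'evy density of $P_t$. The convolution kernel of $P_t$ satisfies
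\begin{equation}\label{levy}
P_t(y)\le Ct\,\nu(y),\qquad \lim_{t\to0}P_t(y)/t=\nu(y),\qquad y\ne0 .
\end{equation}
The Riesz potential $G:=\int_0^\infty P_t\ud t$ satisfies
\begin{equation}\label{riesz}
Gh_{\zeta+\alpha}=h_\zeta/\kappa_\zeta\quad(0<\operatorname{Re}\zeta<d-\alpha),\qquad Gf=P_tGf+\int_0^tP_\tau f\ud\tau\quad(f\ge0).
\end{equation}
In particular, $U=GU^p$ and $h=G(qh)$. We also use the following standard bound, see Bogdan and Byczkowski \cite{BB}. If $\Delta^{\alpha/2}f=0$ on $B_2$ in the sense of distributions, then
\begin{equation}\label{harm}
\operatorname*{ess\,sup}_{B_1}|f|\le C\int_{\Rd}|f(y)|(1+|y|)^{-d-\alpha}\ud y .
\end{equation}

\subsection{The Hardy semigroup}
Let $\tP_t(x,y)$ be the heat kernel of $\cH$ from \cite{BGJP}. It is symmetric, rotation invariant and continuous for $x,y\ne0$. It defines a contraction semigroup on $L^2$, has the same scaling as the kernel of $P_t$, and satisfies
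\begin{equation}\label{pert}
\tP_t=P_t+\int_0^tP_{t-\tau}\,q\,\tP_\tau\ud\tau .
\end{equation}
By \cite[Theorem 1.1]{BGJP},
\begin{equation}\label{hk}
\tP_t(x,y)\approx P_t(x-y)\,H(t^{-1/\alpha}x)\,H(t^{-1/\alpha}y).
\end{equation}
By \cite[Theorems 1.1 and 3.1 and Section 5]{BJKP}, the limit $\Psi_t(x):=\lim_{y\to0}\tP_t(x,y)/h(y)$ exists and is radial. Furthermore, $\Psi_t\le C_t\min\{h,h_{d+\alpha}\}$, and there is $c_\Psi>0$ such that
\begin{equation}\label{Psi}
\tP_\tau\Psi_t=\Psi_{t+\tau},\qquad \lim_{x\to0}\frac{\Psi_t(x)}{h(x)}=c_\Psi\,t^{-(d-2\delta)/\alpha}.
\end{equation}

We write $\tP^{(k)}_t:=\partial_t^k\tP_t$. The next lemma follows by the usual complex-time argument, cf.\ Merz \cite{Merz}.

\begin{lemma}\label{lder}
For $k\ge0$ and $0<\beta<d-\delta$,
\[
\int_{\Rd}|\tP^{(k)}_t(x,y)|\,h_\beta(y)\ud y\le Ct^{-k}\,h(x)\,(|x|+t^{1/\alpha})^{\delta-\beta},\qquad t>0,\ x\in\Rdz .
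\]
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. For $\operatorname{Re}\zeta>1/2$, the formula
\[
\tP_\zeta(x,y)=\big\langle\tP_{\zeta-1/2}\tP_{1/4}(x,\cdot),\tP_{1/4}(y,\cdot)\big\rangle_{L^2}
\]
extends the kernel holomorphically in $\zeta$ and continuously in $x,y\neq0$. By the Schwarz inequality and \eqref{hk}, the extension is bounded by $CH(x)H(y)$. For $\zeta\in(1/2,3/2)$ we have the additional factor $(1+|x-y|)^{-d-\alpha}$.

We apply the two-constants theorem in the upper and lower halves of the disc $|\zeta-1|<1/2$. On a smaller disc about $1$, independent of $x$ and $y$, we get the bound $CH(x)H(y)(1+|x-y|)^{-d-\alpha/2}$. By Cauchy's formula the same bound holds for $\tP^{(k)}_1(x,y)$. Finally,
\[
H(x)\int_{\Rd}(1+|x-y|)^{-d-\alpha/2}H(y)h_\beta(y)\ud y\le CH(x)(1+|x|)^{-\beta}\approx h(x)(1+|x|)^{\delta-\beta}.\qedhere
\]
\end{proof}

In particular, if $|z^0|\le h_b$ and $|F|\le h_{b+\alpha}$, then
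\begin{equation}\label{est}
\begin{gathered}
|\tP^{(k)}_tz^0|\le Ct^{-k}h_b,\qquad \int_0^\infty\tP_th_{b+\alpha}\ud t\le Ch_b,\\
|\tP^{(k)}_tF|\le Ct^{-k}\,h\,(|x|+t^{1/\alpha})^{-\sigma-\alpha}\le Ct^{-k-1}h_b .
\end{gathered}
\end{equation}
Let $z^0$ be continuous on $\Rdz$, $|z^0|\le h_b$, and $|F(t)|\le h_{b+\alpha}$ for all $t$. Then the function $z(t):=\tP_tz^0+\int_0^t\tP_{t-\tau}F(\tau)\ud\tau$ is bounded by $Ch_b$. By \eqref{pert} and Fubini's theorem,
\begin{equation}\label{duh}
z(t)=P_tz^0+\int_0^tP_{t-\tau}\big(qz(\tau)+F(\tau)\big)\ud\tau .
\end{equation}
Hence $z$ is continuous on $[0,T]\times\Rdz$, and $\partial_tz=\cH z+F$ in the sense of distributions on $(0,T)\times\Rd$. It also follows that $\cH\tP^{(k)}_tf=\tP^{(k+1)}_tf$ for $t>0$, if $|f|\le Ch_\beta$ and $b\le\beta<d-\delta$.

\section{Regular steady states}\label{sPhi}

Entire radial solutions of the supercritical fractional Lane--Emden equation were constructed by Ao, Chan, Gonz\'alez and Wei \cite{ACGW}. We need their ordering and second-order asymptotics, so we give a direct construction. Let
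\begin{equation}\label{N}
N(w):=(U-w)^p-U^p+qw=U^p\,\fn(w/U),\qquad \fn(\theta):=(1-\theta)^p-1+p\theta .
\end{equation}
The function $\fn$ is holomorphic for $|\theta|<1$, and $0\le\fn(\theta)\le C\theta^2$ for $\theta\in[-1,1]$.

\begin{lemma}\label{lPhi}
There is a positive radial $C^1$ function $\Phi$, bounded together with its gradient, such that $\Phi=G\Phi^p$. For $\mu>0$ let $\Phi_\mu:=\mu^{-m}\Phi(\cdot/\mu)$ and $\psi_\mu:=U-\Phi_\mu$. Then $\psi_\mu$ is nondecreasing in $\mu$, and
\begin{equation}\label{psi}
0\le\psi_\mu\le\min\{U,\mu^\omega h\},\qquad |\psi_\mu-\mu^\omega h|\le C\mu^{\omega+\sigma}h_b .
\end{equation}
\end{lemma}

\begin{proof}
Let $\underline\Phi:=(U-h)_+$. By convexity, $\underline\Phi^p\ge U^p-qh$, so $G\underline\Phi^p\ge\underline\Phi$.

Next let $g:=h-Mh_b$ and $\overline\Phi:=U-g_+$, with $M$ large. On the set $\{g>0\}$ we have $|x|\ge1$ and $g\le h\le U$. Hence $\overline\Phi\ge\underline\Phi$, and $N(g_+)\le CU^{p-2}h^2\one_{\{|x|\ge1\}}\le C_1h_{b+\alpha}$ with $C_1$ independent of $M$. Therefore $\overline\Phi^p\le U^p-qg+C_1h_{b+\alpha}$. Since $\kappa<\kappa_b$, for large $M$ we get
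\[
G\overline\Phi^p\le U-h+\frac{M\kappa+C_1}{\kappa_b}\,h_b\le U-g .
\]
Also $G\overline\Phi^p\le GU^p=U$, so $G\overline\Phi^p\le\overline\Phi$.

The iterates of $\underline\Phi$ under the map $f\mapsto Gf^p$ thus increase to a positive radial solution $\Phi\le\overline\Phi$. This gives \eqref{psi}. The iteration started from $(U-\mu^\omega h)_+$ converges to $\Phi_\mu$, so $\Phi_\mu$ is nonincreasing in $\mu$. Equivalently, $\Phi/U$ is nondecreasing in $|x|$.

Let $\theta_0<1$ be the limit of $\Phi/U$ at the origin. Letting $\mu\to\infty$ in $\Phi_\mu=G\Phi_\mu^p$, we get $\theta_0=\theta_0^p$, so $\theta_0=0$. Fix $0<\beta<\alpha/p$, and note that $\beta<m$. Near the origin $\Phi^{p-1}\le\frac12\kappa_\beta h_\alpha$, so
\[
\Phi\le\tfrac12\kappa_\beta\,G(h_\alpha\Phi)+Ch_\beta .
\]
Starting from $\Phi\le U$ and using $\kappa_\beta\le\kappa_m$, we obtain $\Phi\le2^{-j}U+2Ch_\beta$ for all $j$. Hence $\Phi^p\le C\min\{h_{p\beta},U^p\}$, and $\Phi=G\Phi^p$ is bounded. Repeated use of the H\"older estimates for $\Delta^{\alpha/2}$, see Silvestre \cite{Sil}, shows that $\nabla\Phi$ is bounded and continuous.
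\end{proof}

\section{Behaviour at the origin}\label{sOrigin}

\subsection{The stationary equation}
The results of this subsection are variants of the analysis of indicial roots by Ao, Chan, DelaTorre, Fontelos, Gonz\'alez and Wei \cite{ACDFGW}. The interlacing argument below is familiar from the theory of meromorphic L\'evy processes \cite{KKP}.

\begin{lemma}\label{lroot}
In the strip $0<\operatorname{Re}\zeta\le b$, the only zero of $\kappa_\zeta-\kappa$ is $\zeta=\delta$, and it is simple.
\end{lemma}

\begin{proof}
Write $\zeta=(d-\alpha)/2+2\tau$, $x_j:=j+(d-\alpha)/4$ and $y_j:=x_j+\alpha/2<x_{j+1}$. The product formula for the Gamma function gives
\[
\kappa_\zeta=\kappa^*\prod_{j\ge0}\frac{1-\tau^2/x_j^2}{1-\tau^2/y_j^2}.
\]
If $\zeta$ lies in the strip and is not real, then $\tau^2$ is not real. Up to sign, the argument of the product is the sum of the angles under which the disjoint intervals $[x_j^2,y_j^2]$ are seen from $\tau^2$. This sum lies in $(0,\pi)$, so $\kappa_\zeta$ is not real. For real $\zeta\in(0,b]$ every factor is positive and has positive derivative in $\zeta$.
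\end{proof}

We write $A(z):=\lim_{x\to0}z(x)/h(x)$ whenever the limit exists.

\begin{lemma}\label{lell}
Let $0<\beta<\delta$. Let $z$ be radial and continuous on $\Rdz$, with $|z|\le h_b$. Suppose that $\cH z=g$ on $B_2$ in the sense of distributions, and $|g|\le h_{\beta+\alpha}$ on $B_2$. Then $A(z)$ exists, $|A(z)|\le C$, and $|z-A(z)h|\le Ch_\beta$ on $\Rdz$.
\end{lemma}

\begin{proof}
Let $Sf:=G(qf)$, $z_1:=z\one_{B_1}$ and $\phi:=z_1-Sz_1$. The function $z-G(\one_{B_2}(qz-g))$ is $\alpha$-harmonic on $B_2$, so by \eqref{harm} it is bounded by $C$ on $B_1$. It follows that $|\phi|\le Ch_\beta$ on $B_1$. Outside $B_1$ we have $|\phi|\le Sh_b\le h_b$. Thus $|\phi|\le C\min\{h_\beta,h_b\}$. Since $Sh_b=(\kappa/\kappa_b)h_b$ and $\kappa<\kappa_b$, we have $z_1=\sum_{j\ge0}S^j\phi$.

We regard radial functions as functions of $\rho=\log|x|$. Then $S$ is the convolution with a kernel $k\ge0$, and by \eqref{riesz},
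\[
\int_\R k(\rho)e^{\zeta\rho}\ud\rho=\kappa/\kappa_\zeta .
\]
Fix an integer $j_0>1/\alpha$. The terms $S^j\phi$ with $j<j_0$ are bounded by $Ch_\beta$. The remaining terms add up to $k_*\ast\phi$, where on the line $\operatorname{Re}\zeta=b$ the kernel $k_*$ has the transform
\[
(\kappa/\kappa_\zeta)^{j_0}(1-\kappa/\kappa_\zeta)^{-1}.
\]
By Stirling's formula this is $O(|\operatorname{Im}\zeta|^{-j_0\alpha})$ at infinity. By Lemma~\ref{lroot}, its only pole in $0<\operatorname{Re}\zeta\le b$ is a simple one at $\delta$. We shift the contour in the inversion formula and find a number $c_*$ such that
\[
|k_*(\rho)-c_*e^{-\delta\rho}|\le C_{\beta'}e^{-\beta'\rho}\qquad\text{for every }\beta'\in(0,\delta).
\]
Taking $\beta'<\beta$ for $\rho<0$ and $\beta'>\beta$ for $\rho>0$, we see that $e^{\beta\rho}(k_*(\rho)-c_*e^{-\delta\rho})$ is integrable. Therefore
\[
z_1=c_*\,h\int_\R e^{\delta\rho}\phi(\rho)\ud\rho+O(h_\beta).
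\]
The integral is bounded by $C$, because $\beta<\delta<b$. This proves the claim on $B_1$. Outside $B_1$ it is trivial.
\end{proof}

\begin{corollary}\label{cchain}
Fix $i$. Let $z_0,\dots,z_\ell$ be radial and continuous on $\Rdz$, with $|z_k|\le h_b$ and $|z_\ell|\le h$. Suppose that for $k<\ell$,
\[
\cH z_k=(k+1)z_{k+1}-F_k,\qquad |F_k|\le h_{\beta_k-\gamma+\alpha},\qquad A(z_k)=0 .
\]
Then $|z_k|\le Ch_{\beta_k-\gamma}$ for $k<\ell$.
\end{corollary}

\begin{proof}
We have $\beta_{k+1}=\beta_k+\omega/\ell<\beta_k-\gamma+\alpha$. So we may apply Lemma~\ref{lell} with $\beta=\beta_k-\gamma$, successively for $k=\ell-1,\dots,0$.
\end{proof}

\subsection{Time derivatives of the self-similar solution}

\begin{lemma}\label{lmodel}
Let $Q$ be a polynomial of degree at most $J$, and let
\[
a^Q(t):=(1+t)^{-J-(d-2\delta)/\alpha}\,Q(t).
\]
There is a linear combination $v^Q(t)$ of $\partial_t^j\Psi_{1+t}$, $0\le j\le J$, such that $v^Q(t)=\tP_tv^Q(0)$, and for all $k\ge0$ and $t\in[0,T]$,
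\begin{equation}\label{model}
|\partial_t^kv^Q|\le C\min\{h,h_{b'}\},\qquad |\partial_t^k(v^Q-a^Qh)|\le Ch_{\delta-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Psi_{1+t}=\tP_{t+1/2}\Psi_{1/2}$ and $\Psi_{1/2}\le Ch_{b'}$. By Lemma~\ref{lder}, $|\partial^k_t\Psi_{1+t}|\le C\min\{h,h_{b'}\}$. Since $\cH\partial_t^k\Psi_{1+t}=\partial_t^{k+1}\Psi_{1+t}$, Lemma~\ref{lell} gives
\[
\partial_t^k\Psi_{1+t}=c_k(t)h+O(h_{\delta-\gamma}),
\]
uniformly in $t\in[0,T]$. By this uniformity, $c_k$ is the $k$-th derivative of $c_0$. By \eqref{Psi}, $c_0(t)=c_\Psi(1+t)^{-(d-2\delta)/\alpha}$. Hence $c_0,\dots,c_J$ span the space of the functions $a^Q$.
\end{proof}

\section{The linear equation near the blow-up times}\label{sLin}

Let $\mathcal Y$ be the space of radial functions $f$ on $[0,T]\times\Rdz$ with the following property. There is $M<\infty$ such that for every $i$, in the notation \eqref{abbr}, there are radial functions $f_0,\dots,f_\ell$ with
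\begin{equation}\label{Y}
|f_k|\le M\min\{h_{\beta_k-\gamma},h_b\},\qquad \Big|f(t)-\sum_{k=0}^\ell s^kf_k\Big|\le M|s|^{\ell+\eta}h_b,\quad t\in[0,T].
\end{equation}
We denote the least such $M$ by $[f]$, and we call $f_k$ the \emph{coefficients} of $f$ at $T_i$. Clearly $|f|\le C[f]h_b$.

We identify functions equal almost everywhere. We equip the balls of $\mathcal Y$ with the topology of weak$^*$ convergence in $L^\infty$ of $f/h_b$ and of all $f_k/h_b$. They are then convex, compact and metrizable.

\begin{proposition}\label{plin}
There is a finite-dimensional space $E$ of continuous radial functions with compact support in $\Rdz$ such that the following holds. Let $z^0$ be radial and continuous on $\Rdz$, $|z^0|\le Mh_b$, and $[f]\le M$. Then there is $\phi\in E$, depending linearly on $(z^0,f)$, for which
\[
z(t):=\tP_t(z^0+\phi)+\int_0^t\tP_{t-\tau}\big(h_\alpha f(\tau)\big)\ud\tau
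\]
satisfies $[z]\le CM$. For fixed $z^0$, the pointwise values of $z$ and of its coefficients depend continuously on $f$ in the ball $\{[f]\le M\}$.
\end{proposition}

\begin{proof}
We may take $M=1$. In Steps 1 and 2 we let $\phi=0$ and fix $i$.

\smallskip\noindent{\it Step 1. Expansion in time.}
This is a pointwise version of maximal H\"older regularity for analytic semigroups, cf.\ Lunardi \cite{Lun}. We write $h_\alpha f(t)=\sum_{k\le\ell}s^kF_k+R(s)$, where
\[
|F_k|\le\min\{h_{\beta_k-\gamma+\alpha},h_{b+\alpha}\},\qquad |R(s)|\le|s|^{\ell+\eta}h_{b+\alpha}.
\]
Then $z=z'+z''$, where
\[
z'(t):=\tP_tz^0+\sum_{k\le\ell}\int_0^t(s-\tau)^k\,\tP_\tau F_k\ud\tau,\qquad z''(t):=\int_{-T_i}^s\tP_{s-\tau}R(\tau)\ud\tau .
\]
By \eqref{est}, $z'$ is smooth in $t>0$, and each of its time derivatives is bounded by $Ch_b$ for $T_i/2\le t\le T$. Let $z_k'$ be its Taylor coefficients at $T_i$. They satisfy $\cH z'_k=(k+1)z'_{k+1}-F_k$ for $k\le\ell$.

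Next we define
\[
z_k'':=\frac1{k!}\int_0^{T_i}\tP^{(k)}_\tau R(-\tau)\ud\tau,\qquad 0\le k\le\ell+1 .
\]
By \eqref{est}, the integrand is bounded by $C\tau^{\ell+\eta-k-1}h_b$. So $|z_k''|\le Ch_b$ for $k\le\ell$. For $k=\ell+1$ we use the finer bound in \eqref{est}:
\[
|z''_{\ell+1}|\le Ch\int_0^\infty\tau^{\eta-1}(|x|+\tau^{1/\alpha})^{-\sigma-\alpha}\ud\tau=Ch_{b+\alpha-\alpha\eta}.
\]
By Fubini's theorem, $\cH z_k''=(k+1)z''_{k+1}$ for $k\le\ell$.

Let $z_k:=z_k'+z_k''$. We claim that
\begin{equation}\label{peano}
\Big|z(t)-\sum_{k\le\ell}s^kz_k\Big|\le C|s|^{\ell+\eta}h_b,\qquad t\in[0,T].
\end{equation}
Since $|z|\le Ch_b$, only $z''$ and $|s|\le T_i/4$ need to be considered. By \eqref{est}, the part of $z''(t)$ coming from $\tau\ge-2|s|$ is bounded by the right-hand side of \eqref{peano}. So is the part of $s^kz_k''$ coming from $\tau\le2|s|$. By Taylor's formula, what remains is
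\[
\Big|\int_{2|s|}^{T_i}\Big(\tP_{\tau+s}-\sum_{k\le\ell}\frac{s^k}{k!}\tP^{(k)}_\tau\Big)R(-\tau)\ud\tau\Big|\le Ch_b\int_{2|s|}^\infty|s|^{\ell+1}\tau^{\eta-2}\ud\tau=C|s|^{\ell+\eta}h_b .
\]

\smallskip\noindent{\it Step 2. Expansion in space.}
The functions $z_0,\dots,z_\ell$ are radial, continuous on $\Rdz$ and bounded by $Ch_b$. They satisfy
\begin{equation}\label{chain}
\cH z_k=(k+1)z_{k+1}-F_k,\qquad k\le\ell .
\end{equation}
By \eqref{gamma}, the right-hand sides are bounded by $Ch_{\delta-\gamma+\alpha}$ on $B_2$. Lemma~\ref{lell} gives
\begin{equation}\label{Ak}
|A(z_k)|\le C,\qquad |z_k-A(z_k)h|\le Ch_{\delta-\gamma},\qquad k\le\ell .
\end{equation}
Suppose that $A(z_k)=0$ for all $k\le\ell$. Then $|z_\ell|\le C\min\{h_{\delta-\gamma},h_b\}\le Ch$, and Corollary~\ref{cchain} applies to \eqref{chain}. Together with \eqref{peano}, it shows that $z$ satisfies \eqref{Y} at $T_i$ with a constant $C$.

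\smallskip\noindent{\it Step 3. Choice of $\phi$.}
Let $J+1:=\sum_i(\ell_i+1)$. Let $\mathcal A(z^0,f)\in\R^{J+1}$ be the vector of all the numbers $A(z_k)$, for all $i$. It depends linearly on $(z^0,f)$, and by \eqref{Ak},
\[
|\mathcal A(z^0,f)|\le C(\|z^0/h_b\|_\infty+[f]).
\]
By Lemma~\ref{lmodel}, $\mathcal A(v^Q(0),0)$ consists of the Taylor coefficients of $a^Q$ at the points $T_i$. By Hermite interpolation, every vector of $\R^{J+1}$ arises in this way.

By \eqref{model}, $v^Q(0)/h_b$ tends to zero at the origin and at infinity. Therefore the continuous radial functions with compact support in $\Rdz$ are mapped by $\mathcal A(\cdot,0)$ onto a dense subspace of $\R^{J+1}$, hence onto $\R^{J+1}$. We choose a subspace $E$ on which this map is bijective, and define $\phi\in E$ by $\mathcal A(z^0+\phi,f)=0$. Then $|\phi|\le Ch_b$. Steps 1 and 2, applied to $z^0+\phi$, give $[z]\le C$.

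Finally, before the correction by $\phi$, the values $z(t,x)$ and $z_k(x)$ are integrals of $f$ and its coefficients against integrable kernels. So they are continuous in $f$. By \eqref{Ak}, $A(z_k)$ is a uniform limit of the continuous functionals $z_k(x)/h(x)$. Hence $\phi$ is continuous in $f$ as well.
\end{proof}

\section{Construction of the solutions}\label{sNon}

We look for $u=U-w$, where $\partial_tw=\cH w-N(w)$. We first solve this equation with $N$ truncated near the origin. Then we prove that the truncation is never active.

\subsection{The truncated problem}
Let $v:=v^Q$ with $Q(t)=\prod_i(1-t/T_i)^{\ell_i}$ and $J=L$. Then $a^Q$ is the function $a$ of \eqref{a}. Note that $a\ge0$ on $[0,T]$ and $a(0)=1$. Fix $\varsigma\in(0,1)$ so small that
\begin{equation}\label{vs}
(1-\varsigma)\gamma\ge\varsigma(\omega+\sigma),\qquad \varsigma(1+\alpha+\delta+\sigma)<\alpha-\omega/\ell_i\quad\text{for all }i .
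\end{equation}
For $t\notin\{T_1,\dots,T_n\}$ we define
\[
K:=\lambda^{-\varsigma},\qquad r:=K\lambda,\qquad \varrho:=K^{-\sigma/2},\qquad \mu_\pm:=(1\pm\varrho)^{1/\omega}\lambda,
\]
and we let $r(T_i):=0$. Since $\lambda\le C\eps$, we have $K\to\infty$ uniformly in $t$ as $\eps\to0$. By \eqref{vs},
\begin{equation}\label{rK}
r^\gamma\le K^{-\omega-\sigma}.
\end{equation}
We call $\{|x|<r(t)\}$ the \emph{inner region} and its complement the \emph{outer region}.

Let $\chi$ be radial and continuous, with $\one_{B_{r(0)}}\le\chi\le\one_{B_{2r(0)}}$. We put
\[
z^0:=\chi\,\big(\psi_\eps-\eps^\omega v(0)\big).
\]
On the support of $\chi$, \eqref{rK} gives $h_{\delta-\gamma}=|x|^{\gamma+\sigma}h_b\le C\eps^\sigma h_b$. So by \eqref{psi} and \eqref{model}, $|z^0|\le C\eps^{\omega+\sigma}h_b$.

For $M\ge1$ let $\mathcal K:=\{f\in\mathcal Y:[f]\le M\eps^{\omega+\sigma}\}$. Given $f\in\mathcal K$, we take $z$ from Proposition~\ref{plin} and put
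\[
w:=\eps^\omega v+z .
\]
Then $[z]\le CM\eps^{\omega+\sigma}$. For small $\eps$ the functions of $E$ vanish on $B_{r(0)}$, so $w(0)=\psi_\eps$ there. We define
\[
\bar w:=\begin{cases}\max\{\psi_{\mu_-},\min\{w,\psi_{\mu_+}\}\}&\text{in the inner region},\\ w&\text{in the outer region},\end{cases}
\]
and
\[
\mathcal Tf:=-|x|^\alpha N(\bar w)=-\kappa_m\,U\,\fn(\bar w/U).
\]

\begin{lemma}\label{lfix}
There is $M$ such that for all small $\eps$ the map $\mathcal T$ has a fixed point in $\mathcal K$. The corresponding function $w$ satisfies $|w|\le U/2$ in the outer region, $w(T_i,x)/U(x)\to0$ as $x\to0$, and
\begin{equation}\label{outer}
|w-\lambda^\omega h|\le C\varrho^2\lambda^\omega r^{-\delta}\qquad\text{if }|x|\ge r(t)>0 .
\end{equation}
\end{lemma}

\begin{proof}
In this proof the constants $C$ do not depend on $M$, and $\eps$ is small depending on $M$. In particular, we may assume that $[z]\le\eps^\omega$.

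\smallskip\noindent{\it Step 1. Expansion of $w/U$.}
Fix $i$. Let $I_i$ be the set of $t\in[0,T]$ to which $T_i$ is a nearest point among $T_1,\dots,T_n$. In Steps 1--3 we take $t\in I_i$, so that $a(t)\approx|s|^\ell$. Put
\[
\xi:=|s|\,(\eps/|x|)^{\omega/\ell},\qquad \vartheta:=\eps^\omega\min\{1,|x|^{-\omega}\},\qquad \Lambda:=\max\{1,|x|^{-\omega/\ell}\},\qquad \hat x:=\min\{1,|x|\}.
\]
Then
\begin{equation}\label{xi}
\xi^\ell=\vartheta\,(|s|\Lambda)^\ell\approx(\lambda/|x|)^\omega,\qquad U\xi^{\ell+\eta}\approx\eps^{\omega+\sigma}|s|^{\ell+\eta}h_b .
\end{equation}
Let $v_k$ be the Taylor coefficients of $v$ at $T_i$. Since $a$ vanishes to order $\ell$ at $T_i$, \eqref{model} and Corollary~\ref{cchain} give
\begin{equation}\label{vk}
|v_k|\le C\min\{h_{\beta_k-\gamma},h_b\},\qquad k<\ell .
\end{equation}
By \eqref{model}, \eqref{vk} and \eqref{Y}, we can write $\theta:=w/U=\Theta(s)+\theta_*$, where $\Theta(s)=\sum_{k\le\ell}s^k\theta_k$ and
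\begin{equation}\label{theta}
|\theta_k|\le C\vartheta\Lambda^k\hat x^\gamma\quad(k<\ell),\qquad |\theta_\ell|\le C\vartheta\Lambda^\ell,\qquad |\theta_*|\le C|s|\xi^\ell+CM\xi^{\ell+\eta}.
\end{equation}
In particular, $\theta(T_i,x)=\theta_0(x)\to0$ as $x\to0$.

Let $\fn_k$, $k\le\ell$, be the Taylor coefficients of $s\mapsto\fn(\Theta(s))$ at $s=0$. We have $\fn_0=\fn(\theta_0)=O(\theta_0^2)$. For $k\ge1$, $\fn_k$ is the sum of $\fn'(\theta_0)\theta_k=O(|\theta_0\theta_k|)$ and of bounded multiples of products $\theta_{k_1}\cdots\theta_{k_j}$, with $j\ge2$, all $k_1,\dots,k_j\ge1$ and $k_1+\dots+k_j=k$. Hence $|\fn_k|\le C\vartheta^2\Lambda^k\hat x^\gamma$. Since $\sigma<\omega$, this gives
\begin{equation}\label{nk}
U|\fn_k|\le C\eps^{2\omega}\min\{h_{\beta_k-\gamma},h_b\}.
\end{equation}
In the next two steps we prove that
\begin{equation}\label{goal}
\Big|\fn(\bar w/U)-\sum_{k\le\ell}s^k\fn_k\Big|\le C\xi^{\ell+\eta}.
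\end{equation}

\smallskip\noindent{\it Step 2. The outer region.}
Here $\xi\le CK^{-\omega/\ell}$ is uniformly small (and $\xi=0$ at $t=T_i$). By \eqref{xi} and \eqref{theta},
\[
|\theta|+|\Theta(s)|\le C(\vartheta+\xi^\ell)\le1/2 .
\]
We also have $\vartheta|s|\le C|s|^\eta(\eps/|x|)^\sigma=C\xi^\eta$. For small $\eps$ we get
\[
|\fn(\theta)-\fn(\Theta(s))|\le C(\vartheta+\xi^\ell)\big(|s|\xi^\ell+M\xi^{\ell+\eta}\big)\le C\xi^{\ell+\eta}.
\]
For a small constant $c_0$, we have $|\Theta(\zeta)|\le1/2$ on the complex disc $|\zeta|\le c_0\vartheta^{-1/\ell}/\Lambda$. The ratio of $|s|$ to the radius of this disc is $\xi/c_0\le1/2$. So Cauchy's estimates give
\[
\Big|\fn(\Theta(s))-\sum_{k\le\ell}s^k\fn_k\Big|\le C\xi^{\ell+1}.
\]
This proves \eqref{goal} in the outer region.

\smallskip\noindent{\it Step 3. The inner region.}
By \eqref{psi}, $0\le\bar w/U\le\min\{1,C\xi^\ell\}$. Hence $\fn(\bar w/U)\le C\xi^{\ell+\eta}$. Furthermore,
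\[
\sum_{k\le\ell}|s|^k|\fn_k|\le C|x|^\gamma(1+\xi^\ell).
\]
By \eqref{rK} and \eqref{xi}, $|x|^\gamma\le K^{-\omega-\sigma}\le C\min\{1,\xi\}^{\ell+\eta}$. So the sum is bounded by $C\xi^{\ell+\eta}$, and \eqref{goal} follows.

\smallskip\noindent{\it Step 4. The fixed point.}
By \eqref{xi}, \eqref{nk} and \eqref{goal}, the function $\mathcal Tf$ satisfies \eqref{Y} at $T_i$ for $t\in I_i$, with the coefficients $-\kappa_mU\fn_k$ and the constant $C\eps^{\omega+\sigma}$. As this holds for every $i$, we get $|\mathcal Tf|\le C\eps^{\omega+\sigma}h_b$ on $[0,T]$. For $t\notin I_i$ we have $|s|\ge c$, so \eqref{Y} holds for these $t$ too.

Thus $[\mathcal Tf]\le C_0\eps^{\omega+\sigma}$, with $C_0$ independent of $M$. We now fix $M=\max\{1,C_0\}$. If $f_j\to f$ in $\mathcal K$, then by Proposition~\ref{plin} the functions $\mathcal Tf_j$ and their coefficients converge pointwise. By dominated convergence, $\mathcal Tf_j\to\mathcal Tf$ in $\mathcal K$. The Schauder--Tychonoff theorem yields a fixed point.

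\smallskip\noindent{\it Step 5. Proof of \eqref{outer}.}
Let $t\in I_i$. By \eqref{model}, \eqref{vk} and Taylor's formula,
\[
|v-ah|\le C\sum_{k\le\ell}|s|^kh_{\beta_k-\gamma}.
\]
Together with \eqref{Y} for $z$, this gives
\[
|w-\lambda^\omega h|\le CU\big(|x|^\gamma(\eps^\omega+\xi^\ell)+\xi^{\ell+\eta}\big).
\]
Let $|x|\ge r$. Since $\gamma<m$, the function $U|x|^\gamma$ decreases in $|x|$. By \eqref{rK} and \eqref{xi}, the right-hand side is at most $Cr^{-m}K^{-\omega-\sigma}=C\varrho^2\lambda^\omega r^{-\delta}$.
\end{proof}

\subsection{Removing the truncation}
From now on $w$ is given by Lemma~\ref{lfix}. It is continuous on $[0,T]\times\Rdz$, and $|w|\le Ch_b$. By \eqref{duh},
\begin{equation}\label{weq}
w(t)=P_tw(0)+\int_0^tP_{t-\tau}\big(qw(\tau)-N(\bar w(\tau))\big)\ud\tau .
\end{equation}

\begin{lemma}\label{lcomp}
If $\eps$ is small, then $\psi_{\mu_-}\le w\le\psi_{\mu_+}$ in the inner region. Thus $\bar w=w$.
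\end{lemma}

\begin{proof}
We treat both inequalities at once. Let $\mu:=\mu_\pm$ and $g:=\pm(w-\psi_\mu)$, with the same choice of sign. By \eqref{psi} and \eqref{outer},
\[
g\le\lambda^\omega\big(-\varrho\,h+C\varrho^2r^{-\delta}\big),\qquad |x|\ge r .
\]
For small $\eps$ this has two consequences. First, $g\le0$ for $r\le|x|\le3r$. Second, since $\nu(y-x)\approx|y|^{-d-\alpha}$ for $|x|\le r$ and $|y|\ge2r$,
\begin{equation}\label{gain}
\int_{|y|\ge2r}g(t,y)\,\nu(y-x)\ud y\le-c\varrho\,\lambda^\omega r^{-\delta-\alpha}=-c\,\lambda^{-m-\alpha}K^{-\alpha-\delta-\sigma/2},\qquad |x|\le r .
\end{equation}
For $t\in I_i\setminus\{T_i\}$ we have $|\mu'/\mu|\le C/|s|\le C\lambda^{-\omega/\ell}$. Since $\Phi$ and $\nabla\Phi$ are bounded,
\begin{equation}\label{dt}
|\partial_t\psi_\mu|\le CK\lambda^{-m-\omega/\ell},\qquad |x|\le r .
\end{equation}
By \eqref{vs}, for small $\eps$ the bound in \eqref{dt} is smaller than the absolute value of the right-hand side of \eqref{gain}.

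Let $\Sigma$ be the supremum of $g/h_{b'}$ over the set $\{0\le t\le T,\ 0<|x|\le r(t)\}$, and suppose that $\Sigma>0$. On this set $|g|\le Ch_b$, and $b<b'$. So the supremum is attained at some point $(t,x)$ with $x\ne0$. We have $|x|<r(t)$. We also have $t>0$, because $w(0)=\psi_\eps$ on $B_{r(0)}$ and $\mu_-(0)\le\eps\le\mu_+(0)$. We shall evaluate in two ways the limit
\[
\mathcal Dg:=\lim_{\tau\downarrow0}\frac1\tau\Big(g(t,x)-P_\tau\big[g(t-\tau,\cdot)\big](x)\Big).
\]

The function $qw-N(\bar w)$ is continuous at $(t,x)$ and bounded by $Ch_{b+\alpha}$. So \eqref{weq} gives $\mathcal Dw=qw-N(\bar w)$ at $(t,x)$. Similarly, the identity $\psi_\mu=G(q\psi_\mu-N(\psi_\mu))$ and \eqref{riesz} give
\[
\mathcal D\psi_\mu=\partial_t\psi_\mu+q\psi_\mu-N(\psi_\mu).
\]
Since $g(t,x)>0$, we have $\bar w=\psi_\mu$ at $(t,x)$. The nonlinear terms therefore cancel, and
\begin{equation}\label{D1}
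\mathcal Dg\le\kappa\,\Sigma\,h_{b'+\alpha}(x)+|\partial_t\psi_\mu(x)| .
\end{equation}

On the other hand, for small $\tau$ we have $2r(t)\le3r(t-\tau)$. Hence for all $y\ne0$,
\[
g(t-\tau,y)\le\Sigma\,h_{b'}(y)+g(t-\tau,y)\one_{\{|y|\ge2r(t)\}}.
\]
Since $g(t,x)=\Sigma\,h_{b'}(x)$, it follows from \eqref{levy} and \eqref{riesz} that
\begin{equation}\label{D2}
\mathcal Dg\ge\kappa_{b'}\Sigma\,h_{b'+\alpha}(x)-\int_{|y|\ge2r(t)}g(t,y)\,\nu(y-x)\ud y .
\end{equation}
As $\kappa_{b'}>\kappa$, the inequalities \eqref{D1} and \eqref{D2} contradict \eqref{gain} and \eqref{dt}. Thus $\Sigma\le0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $u:=U-w$. By Lemmas~\ref{lfix} and \ref{lcomp},
\begin{equation}\label{sand}
\Phi_{\mu_+}\le u\le\Phi_{\mu_-}\quad\text{in the inner region},\qquad \tfrac12U\le u\le\tfrac32U\quad\text{in the outer region}.
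\end{equation}
In particular $0<u\le2U$. By \eqref{riesz}, $U=P_tU+\int_0^tP_\tau U^p\ud\tau$. We subtract \eqref{weq} from this identity. Since $\bar w=w$ and $U^p-qw+N(w)=u^p$, we obtain \eqref{mild} for all $t\in[0,T]$ and $x\ne0$.

The datum $u(0)$ is continuous, and equals $\Phi_\eps$ near the origin. By \eqref{sand}, $u$ is bounded on every compact time interval which contains no $T_i$. So \eqref{mild} extends $u$ continuously to $x=0$ at such times. The statement on $u(T_i,\cdot)$ is contained in Lemma~\ref{lfix}.

It remains to prove \eqref{profile}. For $|y|<K$, \eqref{sand} and the boundedness of $\Phi$ and $\nabla\Phi$ give
\[
|\lambda^mu(t,\lambda y)-\Phi(y)|\le C\varrho\,(1+|y|).
\]
For all $y$, the same difference is at most $2U(y)$. We use the first bound for $|y|<\min\{K,\varrho^{-1/2}\}$ and the second one otherwise. Since $K^{-1}$ and $\varrho$ are positive powers of $\lambda$, \eqref{profile} follows.
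\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We apply Theorem~\ref{t2} with $n=1$, $T_1=T$ and $\ell_1=\ell$. By uniqueness of bounded solutions, $u$ is the solution generated by $u(0)$ on $[0,T)$. By \eqref{profile}, $\lambda(t)^m\|u(t)\|_\infty\to\|\Phi\|_\infty$ as $t\uparrow T$. By \eqref{a}, $\lambda(t)(T-t)^{-\ell/\omega}$ has a finite positive limit. Since $u\le2U$, the origin is the only blow-up point.
\end{proof}

\begin{remark}
The blow-up pattern can be restored after a perturbation by adjusting finitely many parameters. Indeed, we may add to $z^0$ any continuous radial function which vanishes on $B_{r(0)}$ and is bounded by $\eps^{\omega+\sigma}h_b$. The proof then gives a correction of the initial datum, in the fixed space $E$ of dimension $L+n$, for which Theorem~\ref{t2} holds with the same function $\lambda$.
\end{remark}

\begin{remark}
Our solutions are radial, and their initial data are asymptotic to $U$ at infinity. We do not claim that Theorem~\ref{t1} lists all possible type II rates. The endpoint $p\kappa_m=\kappa^*$ is not covered, because the proof needs an exponent $b$ with $\kappa_b>\kappa$. By analogy with \cite{Seki}, logarithmic corrections to the rates should be expected there.
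\end{remark}

\end{document}
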